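\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{a4wide}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gro}{growth}
\DeclareMathOperator{\gkdim}{GKdim}
\newcommand\Ga{\Gamma}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\kk{\Bbbk}
\newcommand\gl{\mathfrak{gl}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cK{\mathscr{K}}
\newcommand\cM{\mathscr{M}}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title{Galois orders and the trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Futorny and Ovsienko which
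characterizes Galois orders among the Galois rings in a skew group ring.
The proof consists of one trace identity and uses only two textbook facts
about fields. It also shows that the Harish-Chandra hypothesis of the theorem
is superfluous, and that left and right Galois orders coincide.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Ga$ be a commutative domain with field of fractions $K$. A classical
$\Ga$-order is a ring which contains $\Ga$ in its center and is a finitely
generated $\Ga$-module. Many pairs $\Ga\subset U$ in representation theory have
neither property. Examples are $U(\gl_n)$ with its Gelfand-Tsetlin subalgebra
\cite{dfo} and a generalized Weyl algebra with its base ring \cite{ba}.
Futorny and Ovsienko \cite{fo} found a notion of order suited to such pairs,
which we now recall.

Fix a finite Galois extension $K\subset L$ with group $G$, and a submonoid
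$\cM\subset\Aut L$ with unit $e$ which is normalized by $G$. We assume that
$\cM$ is \emph{separating}: different elements of $\cM$ have different
restrictions to $K$. The group $G$ acts on the skew monoid ring $L*\cM$, and we
put $\cK=(L*\cM)^G$.

\begin{definition}
A \emph{Galois ring over $\Ga$} is a ring $U$, finitely generated over $\Ga$,
such that $\Ga\subset U\subset\cK$ and $KU=UK=\cK$. We write $U_e=U\cap K$.
\end{definition}

Taking common denominators, we see that $\cK$ is both the left and the right
ring of fractions of $U$ with respect to $\Ga\setminus\{0\}$.

\begin{definition}
A Galois ring $U$ is a \emph{right Galois order} if it meets every finite
dimensional right $K$-subspace of $\cK$ in a finitely generated right
$\Ga$-module. \emph{Left Galois orders} are defined symmetrically. A
\emph{Galois order} has both properties.
\end{definition}

The central result in the structure theory of \cite{fo} is Theorem 5.2 of that
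paper. It says that, when $\cM$ is a group, only one subspace has to be tested,
namely $K$. We prove it in the following stronger form. Recall that $\Ga$ is a
\emph{Harish-Chandra subalgebra} of $U$ if every bimodule $\Ga u\Ga$, $u\in U$,
is finitely generated on each side.

\begin{maintheorem}
Let $\Ga$ be noetherian, $\cM$ a group and $U$ a Galois ring over $\Ga$. The
following conditions are equivalent:
\begin{enumerate}
\item $U$ is a right Galois order;
\item $U$ is a left Galois order;
\item $U_e$ is a finitely generated $\Ga$-module.
\end{enumerate}
They imply that $\Ga$ is a Harish-Chandra subalgebra of $U$ and that
\begin{enumerate}
\setcounter{enumi}{3}
\item $U_e$ is integral over $\Ga$.
\end{enumerate}
If the integral closure of $\Ga$ in $K$ is a finitely generated $\Ga$-module,
for instance if $\Ga$ is normal or is a finitely generated algebra over a
field, then all four conditions are equivalent.
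\end{maintheorem}

The statement in \cite{fo} differs in two ways. First, it has extra hypotheses.
The one-sided assertions assume that all $m^{-1}(\Ga)$, respectively all
$m(\Ga)$, are integral over $\Ga$, and the two-sided assertion assumes the
Harish-Chandra property. Second, it is phrased with (4), while its proof works
with (3). This makes no difference when $\Ga$ is a finitely generated algebra,
which is the setting of the introduction of \cite{fo} and the form in which the
theorem is quoted in \cite{ja}. For a general noetherian $\Ga$ the word
``integral'' must be read as (3): Section~\ref{sec-counter} gives a
counterexample to the literal reading.

The proof in \cite{fo} has several stages. The classification of simple
balanced bimodules (Section 3) supplies elements of $U$ supported on a given
$G$-orbit (Lemma 4.1). Operators $f_S\in\Ga\otimes\Ga$, which need the extra
hypotheses, separate the orbits (Lemma 5.2) and reduce the problem to one orbit
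(Theorem 5.1). Two nondegenerate matrices give dual bases (Lemma 5.3). Finally,
an ascending chain of submodules is transported into $U_e$.

Later work shortened parts of the theory. For normal $\Ga$, Hartwig \cite{ha}
replaced the bimodule theory by a direct lemma. He also gave a short proof that
$U$ is a Galois order if its natural action on $K$ preserves $\Ga$. This
condition defines the \emph{principal} Galois orders. It is sufficient but not
necessary (see \cite[Section 5]{sch}), so it does not give the criterion above.
The recent treatment of general Galois orders by Schwarz \cite[Section 4]{sch}
follows \cite{fo} and keeps the operators $f_S$.

Our proof needs none of these stages. We leave the ring of invariants, isolate
a single coefficient $x_m$ of $x\in U$ inside $L*\cM$, and return by summing
over $G$. The result is an identity
$$\Tr(b\,x_m)=\sum_i y_i\,x\,\ga_i,\qquad b\in L,\quad y_i\in\cK,\quad \ga_i\in\Ga,$$
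with the same $y_i,\ga_i$ for all $x$ supported in a given finite set. Its left
side lies in $K$, and its right side lies in $U$ up to a fixed denominator.
This embeds the relevant part of $U$ into a finite power of $U_e$.

The aim of mapping into $U_e$ by means of $m^{-1}$ comes from \cite{fo}, and
Dedekind's lemma is used in both \cite{fo} and \cite{ha}. Our use of the trace
is modelled on the classical proof of the finiteness of integral closure
\cite[Proposition 5.17]{am} and on Galois descent.

\emph{The whole proof of the Main Theorem consists of Lemma~\ref{lem-isolate}
and Section~\ref{sec-orders}.} The remaining sections contain the
counterexample, and show that the same lemma also gives the following results
of \cite{fo}:
\begin{itemize}
\item the characterization of Galois rings by supports, the maximal
commutativity of $U_e$ and the description of the center
(Section~\ref{sec-rings});
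\item the lower bound for the Gelfand-Kirillov dimension, now with no local
finiteness assumption (Section~\ref{sec-gk});
\item the realization of $U(\gl_n)$ as a Galois order (Section~\ref{sec-gl}).
\end{itemize}
No result about Galois rings is used without proof.

\section{Preliminaries}

The notation of the introduction is kept throughout. No base field is needed
before Section~\ref{sec-gk}.

\subsection{Field extensions}
We use two standard facts (\cite[Chapter VI, Theorems 4.1 and 5.2]{la}).
\begin{itemize}
\item \emph{Dedekind's lemma.} Distinct unital homomorphisms from a ring to the
field $L$ are linearly independent over $L$.
\item \emph{Nondegeneracy of the trace.} If $a\in L$ and
$\sum_{g\in G}g(ba)=0$ for all $b$ in a $K$-basis of $L$, then $a=0$.
\end{itemize}

\subsection{Skew monoid rings}
In $L*\cM$ one has $ma=m(a)m$ for $m\in\cM$, $a\in L$. Hence $mL=Lm$, and every
element is uniquely a finite sum
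$$x=\sum_{m\in\cM}m\,x_m,\qquad x_m\in L.$$
Note that we write the coefficients \emph{on the right}, so that
$(xa)_m=x_ma$ for $a\in L$. Put $\supp x=\{m\mid x_m\ne0\}$.

The group $G$ acts by the ring automorphisms $g(ma)=(gmg^{-1})\,g(a)$. The map
$$\Tr:L*\cM\longrightarrow\cK,\qquad \Tr(z)=\sum_{g\in G}g(z),$$
extends the field trace $L\to K$ and satisfies
\begin{equation}\label{eq-linear}
\Tr(zx)=\Tr(z)\,x\qquad\text{for } z\in L*\cM,\ x\in\cK.
\end{equation}

To exchange left and right we use, as in \cite{ha}, the anti-isomorphism
$L*\cM\to L*\cM^{-1}$ given by $(ma)^\dagger=am^{-1}$. It fixes $L$ pointwise
and commutes with $G$.

\subsection{Separating actions}

\begin{lemma}\label{lem-isolate}
Let $S\subset\cM$ be finite and $m\in S$. There are finitely many $c_i\in L$
and $\ga_i\in\Ga$ such that
$$m\,x_m=\sum_i c_i\,x\,\ga_i
\qquad\text{for all }x\in L*\cM\text{ with }\supp x\subset S.$$
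\end{lemma}

\begin{proof}
The elements of $S$ have distinct restrictions to $K$, hence to $\Ga$. By
Dedekind's lemma the vectors $(s(\ga))_{s\in S}$, $\ga\in\Ga$, lie in no
hyperplane of $L^S$, so they span it. Choose $c_i,\ga_i$ such that
$\sum_i c_i\,s(\ga_i)$ equals $1$ for $s=m$ and $0$ for all other $s\in S$.
Since $s\,x_s\,\ga_i=s(\ga_i)\,s\,x_s$, we get
\[
\sum_i c_i\,x\,\ga_i=\sum_{s\in S}\Big(\sum_i c_i\,s(\ga_i)\Big)s\,x_s=m\,x_m.
\qedhere
\]
\end{proof}

\section{Galois rings}\label{sec-rings}

This section is not used in the proof of the Main Theorem. Its statements are
Proposition 4.1 and Theorem 4.1 of \cite{fo}; see also \cite[Section 2.3]{ha}.

\begin{proposition}\label{prop-rings}
Let $U$ be the ring generated by $\Ga$ and $u_1,\dots,u_k\in\cK$. The following
conditions are equivalent:
\begin{enumerate}
\item $U$ is a Galois ring;
\item $\bigcup_j\supp u_j$ generates the monoid $\cM$;
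\item $LU=L*\cM$.
\end{enumerate}
\end{proposition}

\begin{proof}
The sum of the elements of any $G$-orbit in $\cM$ lies in $\cK$, and
$\supp xy\subset\supp x\cdot\supp y$. Hence (1) implies (2).

By Lemma~\ref{lem-isolate}, $\supp u_j\subset LU$. If $m,m'\in\cM\cap LU$, then
$mm'\in mLU=LmU\subset LU$. Hence (2) implies (3).

Assume (3). Since $\Tr(L)=K$ contains $1$, formula \eqref{eq-linear} shows that
$\Tr$ maps onto $\cK$, and that $\cK=\Tr(LU)=KU$. As in the first paragraph,
(2) follows. It remains to prove $UK=\cK$. For this we apply the same argument
to $U^\dagger\subset L*\cM^{-1}$, which also satisfies (2). We only have to
check that $\cM^{-1}$ is separating. If $m_1^{-1}$ and $m_2^{-1}$ agree on $K$,
then $m_2=gm_1$ with $g\in G$. So $m_2$ and $gm_1g^{-1}$ agree on $K$. They are
therefore equal, which forces $g=e$.
\end{proof}

\begin{corollary}
Let $U$ be a Galois ring. Then $x_e\in K$ for all $x\in U$, the subring $U_e$
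is maximal commutative in $U$, and the center of $U$ is $U\cap K^{\cM}$.
\end{corollary}

\begin{proof}
The coefficient $x_e$ of a $G$-invariant element is $G$-invariant. If $x\in U$
commutes with $\Ga$, then every $m\in\supp x$ fixes $\Ga$ pointwise. So $m=e$
and $x\in U_e$. An element of $U_e$ commutes with $U$ exactly when it commutes
with $LU=L*\cM$, that is, when it is fixed by $\cM$.
\end{proof}

\section{Galois orders}\label{sec-orders}

In this section $\cM$ is a group and $U$ is a Galois ring. For a finite set
$S\subset\cM$ put $U(S)=\{x\in U\mid\supp x\subset S\}$.

\subsection{The trace embedding}

\begin{theorem}\label{thm-embed}
The right $\Ga$-module $U(S)$ embeds into the direct sum of $|S|\,|G|$ copies
of $U_e$.
\end{theorem}

\begin{proof}
Let $B$ be a $K$-basis of $L$. Fix $m\in S$ and $b\in B$, and take $c_i,\ga_i$
from Lemma~\ref{lem-isolate}. Multiply the identity of that lemma on the left
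by $bm^{-1}$ and apply $\Tr$. For $x\in U(S)$ the elements $x\ga_i$ lie in
$\cK$, so \eqref{eq-linear} gives
\begin{equation}\label{eq-key}
\Tr(b\,x_m)=\sum_i y_i\,x\,\ga_i,\qquad\text{where } y_i=\Tr(b\,m^{-1}c_i).
\end{equation}
As $(m,b)$ runs over $S\times B$, we obtain finitely many elements
$y_i\in\cK=KU$, and they do not depend on $x$. Choose a nonzero $d\in\Ga$ such
that $dy_i\in U$ for all of them. By \eqref{eq-key},
$d\Tr(b\,x_m)\in U\cap K=U_e$. Thus we have a map
$$U(S)\longrightarrow U_e^{\,S\times B},\qquad
x\longmapsto\big(d\Tr(b\,x_m)\big)_{m\in S,\ b\in B}.$$
It is right $\Ga$-linear because $(x\ga)_m=x_m\ga$, and it is injective by the
nondegeneracy of the trace.
\end{proof}

\subsection{Characterization of Galois orders}

\begin{proof}[Proof of the Main Theorem]
Each of (1) and (2), applied to the subspace $K$, gives (3).

Assume (3), and let $W\subset\cK$ be a finite dimensional right $K$-subspace.
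Then $W\cap U\subset U(S)$, where $S$ is the union of the supports of a basis
of $W$. By Theorem~\ref{thm-embed}, $W\cap U$ embeds into a finitely generated
module over the noetherian ring $\Ga$. This proves (1). Since $\cM$ is a group,
$U^\dagger$ is a Galois ring in $\cK$, and $U^\dagger\cap K=U_e$. So
$U^\dagger$ is a right Galois order as well, which is (2).

Let $u\in U$. The $K$-bimodule $W=\cK\cap\sum_{m\in\supp u}Lm$ is finite
dimensional on each side, and $\Ga u\Ga\subset W\cap U$. As $\Ga$ is
noetherian, (1) and (2) give the Harish-Chandra property.

Finally, a finite ring extension is integral, so (3) implies (4). Conversely,
(4) makes $U_e$ a submodule of the integral closure of $\Ga$ in $K$. If that
module is finitely generated, then so is $U_e$.
\end{proof}

\section{Gelfand-Kirillov dimension of Galois rings}\label{sec-gk}

From now on $\kk$ is an algebraically closed field of characteristic $0$, all
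rings are $\kk$-algebras and all automorphisms are $\kk$-linear.

Let $U$ be a Galois ring. By Proposition~\ref{prop-rings} the monoid $\cM$ has
a finite generating set $\cM_1\ni e$. Let $\cM_N$ be the set of products of $N$
elements of $\cM_1$, and put $\gro(\cM)=\limsup_{N}\log_N|\cM_N|$.

The following bound is \cite[Theorem 6.1]{fo}. There $\cM$ is assumed to be a
group which acts locally finitely on the integral closure of $\Ga$ in $L$. For
another simplification of that theorem see \cite[Section 5]{fhjs}.

\begin{theorem}\label{thm-gk}
If $\Ga$ is a finitely generated $\kk$-algebra, then
$\gkdim U\geq\gkdim\Ga+\gro(\cM)$.
\end{theorem}

\begin{proof}
Let $r=\gkdim\Ga$ and let $\ga_1,\dots,\ga_r\in\Ga$ be algebraically
independent. Since $LU=L*\cM$, there is a finite dimensional $\kk$-subspace
$V\subset U$ which contains $1,\ga_1,\dots,\ga_r$ and satisfies
$\cM_1\subset LV$. If $m\in\cM\cap LV^N$, then
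$m\cM_1\subset mLV=LmV\subset LV^{N+1}$. By induction, $\cM_N\subset LV^N$.

Hence $V^N$ contains $|\cM_N|$ elements which are left linearly independent
over $L$. Multiply them on the left by the monomials of degree at most $N$ in
$\ga_1,\dots,\ga_r$. The products are linearly independent over $\kk$, so
$$\dim_\kk V^{2N}\geq\binom{N+r}{r}\,|\cM_N|.$$
Now take $\limsup_N\log_N$ of both sides.
\end{proof}

\section{Examples of Galois rings and orders}

\subsection{General linear Lie algebras}\label{sec-gl}

Let $\Lambda=\kk[\la_{ki}\mid 1\leq i\leq k\leq n]$, the algebra of polynomial
functions on tableaux $\ell=(\ell_{ki})$, and let $L$ be its field of
fractions. The group $G=S_1\times\dots\times S_n$ permutes the variables within
each row, and we put $\Ga=\Lambda^G$. Let $\cM\simeq\bZ^{n(n-1)/2}$ be the
group of integer translations of the rows $1,\dots,n-1$, acting by
$m(a)(\ell)=a(\ell-m)$. Its standard generators are denoted by $\delta_{ki}$.
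It is separating because $\cM\cap G=\{e\}$. For $i\leq k<n$ put
$$a_{ki}^{\pm}=\mp\,\frac{\prod_{j=1}^{k\pm1}(\la_{ki}-\la_{k\pm1,j})}
{\prod_{j\ne i}(\la_{ki}-\la_{kj})}.$$

Write $E_k^+=e_{k,k+1}$ and $E_k^-=e_{k+1,k}$. Let $Z_k$ be the center of
$U(\gl_k)\subset U(\gl_n)$ and
$\chi_k:Z_k\to\kk[\la_{k1},\dots,\la_{kk}]^{S_k}$ the Harish-Chandra
isomorphism. The Gelfand-Tsetlin subalgebra is generated by $Z_1,\dots,Z_n$.
Call an integer tableau \emph{standard} if
$\ell_{ki}\geq\ell_{k-1,i}>\ell_{k,i+1}$ for all $i<k$.

We use the classical theorem of Gelfand and Tsetlin (see
\cite[Section 2, Theorem 2.3]{mo}). The direct sum of the simple finite
dimensional $\gl_n$-modules with highest weights in $\bZ^n$ has a basis
$\xi_\ell$, indexed by the standard tableaux, in which
\begin{equation}\label{eq-gt}
E_k^{\pm}\,\xi_\ell=\sum_{i=1}^k a_{ki}^{\pm}(\ell)\,\xi_{\ell\pm\delta_{ki}},
\qquad z\,\xi_\ell=\chi_k(z)(\ell)\,\xi_\ell\quad(z\in Z_k).
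\end{equation}
Here $\xi_{\ell'}=0$ if $\ell'$ is not standard.

The next statement is \cite[Proposition 7.2]{fo}. We obtain injectivity by
comparing dimensions, as in \cite{fo}. The computation of $U_e$ is taken from
\cite{ha}, which builds on \cite{emv}.

\begin{proposition}
The assignments $E_k^\pm\mapsto\sum_i\delta_{ki}^{\pm1}a_{ki}^\pm$ and
$z\mapsto\chi_k(z)$, $z\in Z_k$, define an isomorphism $\imath$ of $U(\gl_n)$
onto a Galois order $U$ over $\Ga$. It maps the Gelfand-Tsetlin subalgebra onto
$\Ga$.
\end{proposition}

\begin{proof}
The listed elements generate $U(\gl_n)$, because $e_{11}+\dots+e_{kk}\in Z_k$.
Their proposed images lie in $\cK$. Let $f$ be a noncommutative polynomial of
degree $N$ in these generators, and let $x\in\cK$ be its value on the images.
Let $\ell$ be an integer tableau in which all the differences
$\ell_{ki}-\ell_{k-1,i}$ and $\ell_{k-1,i}-\ell_{k,i+1}$ exceed $N$. Only
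standard tableaux occur when we compute $f\xi_\ell$ by \eqref{eq-gt}, and so
$f\xi_\ell=\sum_m x_m(\ell)\,\xi_{\ell+m}$. Such tableaux $\ell$ are Zariski
dense. Hence $x=0$ whenever $f$ vanishes in $U(\gl_n)$, and $\imath$ is a well
defined homomorphism.

Its image $U$ is a Galois ring by Proposition~\ref{prop-rings}.
Theorem~\ref{thm-gk} gives
$$\gkdim U\geq \frac{n(n+1)}2+\frac{n(n-1)}2=n^2=\gkdim U(\gl_n).$$
Passing from a domain to a proper quotient lowers the Gelfand-Kirillov
dimension by at least one (\cite[Proposition 3.15]{kl}). So $\imath$ is
injective.

The ring $L*\cM$ acts on $L$ by $(am)\cdot h=a\,m(h)$. For $\ga\in\Ga$ the
function
$$\imath(E_k^\pm)^\dagger\cdot\ga=\sum_i a_{ki}^\pm\,\delta_{ki}^{\mp1}(\ga)$$
is $G$-invariant. Its product with $\Delta=\prod_{i<j}(\la_{ki}-\la_{kj})$ is a
polynomial which alternates in row $k$, and is therefore divisible by $\Delta$.
So the function lies in $\Ga$. Thus $U^\dagger\cdot\Ga\subset\Ga$, and every
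$a\in U_e$ satisfies $a=a^\dagger\cdot1\in\Ga$. Hence $U_e=\Ga$, and the Main
Theorem applies.
\end{proof}

\subsection{An integral extension which is not finite}\label{sec-counter}

We show that condition (4) of the Main Theorem does not imply (3) for every
noetherian $\Ga$, even under the extra hypotheses of \cite{fo}. The ring $\Ga$
below is a well known example of Hochster \cite{ho}; we only add the shift
automorphism.

\begin{proposition}
There is a Galois ring $U$ over a noetherian $\kk$-algebra $\Ga$, with $L=K$
and $\cM\simeq\bZ$, such that $m(\Ga)=\Ga$ for all $m\in\cM$, $\Ga$ is a
Harish-Chandra subalgebra and $U_e$ is integral over $\Ga$, but $U$ is neither
a left nor a right Galois order.
\end{proposition}

\begin{proof}
Take variables $t_i$, $i\in\bZ$, and let $A=\kk[t_i^2,t_i^3\mid i\in\bZ]$. Let
$P_i\subset A$ be the prime ideal of elements divisible by $t_i$ as
polynomials. Define $\Ga$ as the localization of $A$ at the complement of
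$\bigcup_iP_i$.

We first check that $\Ga$ is noetherian. Let $I$ be an ideal of $A$ contained
in no $P_i$, and take $0\neq f\in I$. Only finitely many $P_i$ contain $f$, and
by prime avoidance some $h\in I$ lies in none of those. If $t_j$ does not occur
in $f$, then $f$ and $t_j^2h$ have no common monomial. So the element
$f+t_j^2h\in I$ lies in no $P_i$, and $I\Ga=\Ga$. Hence every maximal ideal of
$\Ga$ has the form $P_i\Ga$. The corresponding local ring $A_{P_i}$ is a
localization of $\kk(t_j\mid j\ne i)[t_i^2,t_i^3]$. Thus the localizations of
$\Ga$ at maximal ideals are noetherian, and each nonzero element lies in only
finitely many maximal ideals. A ring with these two properties is noetherian
(\cite[Chapter 7, Exercise 9]{am}).

The ring $D=\Ga[t_i\mid i\in\bZ]\subset K$ is integral over $\Ga$. We have
$t_j=t_j^3/t_j^2\in A_{P_i}$ for $j\neq i$. On the other hand
$t_i\notin A_{P_i}$, since for $s\in A\setminus P_i$ the polynomial $st_i$ has
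a monomial of degree one in $t_i$. So no finite set of the $t_j$ generates $D$
as a $\Ga$-algebra, and $D$ is not a finitely generated $\Ga$-module.

Let $\cM$ be the group generated by $\sigma:t_i\mapsto t_{i+1}$, and put
$U=D*\cM\subset K*\cM$. This ring is generated over $\Ga$ by
$t_0,\sigma,\sigma^{-1}$, so it is a Galois ring. Since $\sigma(\Ga)=\Ga$, each
bimodule $\Ga u\Ga$ lies in $\sum_m\Ga\,mu_m=\sum_m mu_m\Ga$. Hence $\Ga$ is a
Harish-Chandra subalgebra. But $U\cap K=D$, so $U$ is not an order on either
side.
\end{proof}

\begin{thebibliography}{FHJS}

\bibitem[AM]{am} M.~F.~Atiyah, I.~G.~Macdonald, \emph{Introduction to
commutative algebra}, Addison-Wesley, 1969.

\bibitem[Ba]{ba} V.~Bavula, \emph{Generalized Weyl algebras and their
representations}, St. Petersburg Math. J. \textbf{4} (1993), 71--92.

\bibitem[DFO]{dfo} Yu.~Drozd, V.~Futorny, S.~Ovsienko, \emph{Harish-Chandra
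subalgebras and Gelfand-Zetlin modules}, in: Finite dimensional algebras and
related topics, Kluwer, 1994, 79--93.

\bibitem[EMV]{emv} N.~Early, V.~Mazorchuk, E.~Vishnyakova, \emph{Canonical
Gelfand-Zeitlin modules over orthogonal Gelfand-Zeitlin algebras}, Int. Math.
Res. Not. (2020).

\bibitem[FHJS]{fhjs} V.~Futorny, J.~T.~Hartwig, E.~C.~Jauch, J.~Schwarz,
\emph{Galois rings: ring-theoretic properties and applications to Coulomb
branches and affine Hecke algebras}, arXiv:2507.10782.

\bibitem[FO]{fo} V.~Futorny, S.~Ovsienko, \emph{Galois orders},
arXiv:math/0610069; published as \emph{Galois orders in skew monoid rings},
J. Algebra \textbf{324} (2010), 598--630. Our references follow the numbering
of the arXiv text.

\bibitem[Ha]{ha} J.~T.~Hartwig, \emph{Principal Galois orders and
Gelfand-Zeitlin modules}, Adv. Math. \textbf{359} (2020); arXiv:1710.04186.

\bibitem[Ho]{ho} M.~Hochster, \emph{Non-openness of loci in Noetherian rings},
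Duke Math. J. \textbf{40} (1973), 215--219.

\bibitem[Ja]{ja} E.~C.~Jauch, \emph{An extension of $U(\gl_n)$ related to the
alternating group and Galois orders}, arXiv:1907.13254.

\bibitem[KL]{kl} G.~R.~Krause, T.~H.~Lenagan, \emph{Growth of algebras and
Gelfand-Kirillov dimension}, revised edition, Amer. Math. Soc., 2000.

\bibitem[La]{la} S.~Lang, \emph{Algebra}, revised third edition, Springer, 2002.

\bibitem[Mo]{mo} A.~I.~Molev, \emph{Gelfand-Tsetlin bases for classical Lie
algebras}, Handbook of Algebra, vol.~4, Elsevier, 2006; arXiv:math/0211289.

\bibitem[Sch]{sch} J.~Schwarz, \emph{Characteristic free Galois rings and
generalized Weyl algebras}, arXiv:2601.10346.

\end{thebibliography}

\end{document}
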